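\documentclass[prd]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exponential spectra in the large-scale universe: kinetics versus chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that linear Thomson scattering produces a purely exponential angular spectrum of the cosmic microwave background when the optical depth falls exponentially, on a time scale $\Delta$. The kinetic equations are taken without gravitational terms and with constant baryon loading $R$, but with no tight-coupling approximation and no truncation of the multipole hierarchy. The decay scale is $l_c=D/\gamma\Delta$, where $D$ is the distance to last scattering. With baryons and polarization included, $\gamma$ is positive and has an explicit upper bound: $\gamma<1.9$ at $R=0.6$. For a photon fluid with isotropic scattering the problem is solved exactly, giving $C_l\propto l^{-3/2}\exp(-l/l_c)$ at large $l$ with $\gamma\simeq1.59$. For a thin last scattering shell the waviness of this spectrum decays at the larger rate $\pi z_0$, where $z_0=0.7104\ldots$ is Hopf's constant, and its period is independent of $l_c$. A two-sided damping estimate is also proved for any decreasing opacity. It yields stretched exponentials, including the one previously attributed to distributed chaos.
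\end{abstract}

\maketitle

\begin{flushright}
``If you read the inscription `buffalo' on an elephant's cage,\\
do not believe your eyes.''\\[1ex]
Kozma Prutkov
\end{flushright}

\section{Introduction}

The angular spectrum of the cosmic microwave background (CMB) falls by three orders of magnitude over $370<l<2500$. Bershadskii \cite{b} noticed that the Planck data in this range follow $C_l\sim\exp(-l/l_c)$ with $l_c\simeq300$, and carry a waviness of the same period. He found similar behavior in one galaxy survey and a stretched exponential in another. He attributed these spectra to deterministic chaos, and rejected photon diffusion on the ground that it gives $\exp[-(l/l_d)^m]$ with $m>1$. The exponential law was read from the data, and $l_c$ was not calculated. Later extensions of this approach are also phenomenological \cite{b2}.

Boltzmann codes reproduce the data, but the analytic form of the decay is less well understood. The tight-coupling expansion gives the Gaussian factor $\exp(-k^2/k_D^2)$ \cite{silk}, and this expansion still underlies recent analytic work \cite{park}. Hu and Sugiyama averaged the Gaussian over the visibility function \cite{hs}. Hu and White \cite{hw}, in the work closest to ours, integrated the kinetic equations numerically without gravitational potentials. They fitted the first two decades of damping by $\exp[-(l/l_d)^m]$, with $m\simeq1.2$ for present parameters. At large $k$, however, the signal forms when the mean free path is comparable to $1/k$, and the expansion fails. What is the law of the decay then?

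We answer this question for the kinetic equations without potentials. We also hold $R=3\rho_b/4\rho_\gamma$ constant and omit the Hubble drag. Let $\eta$ be conformal time, $\kappa(\eta)$ the Thomson opacity and $c=[3(1+R)]^{-1/2}$ the sound speed. Section II shows that, for any decreasing opacity, the fraction $E$ of the energy of a sound wave that survives until time $\eta$ obeys
$$
e^{-a_2S}\le E\le 2e^{2}e^{-a_1S},\qquad S=\int^{\eta}\min(\kappa,k^2/\kappa)\,d\eta' , \eqno{(1)}
$$
where $a_1,a_2>0$ depend only on $R>0$.

Near last scattering the optical depth is approximately exponential \cite{jw,cz}, so for the CMB we take
$$
\tau=e^{-(\eta-\eta_*)/\Delta},\qquad \kappa=\tau/\Delta . \eqno{(2)}
$$
Put $L=l\Delta/D$, where $D$ is the comoving distance to last scattering. Let $\gamma$ be the supremum of the $\gamma'$ for which the smooth part of the flat-sky spectrum is $O(e^{-\gamma'L})$. Section III shows, with baryons and polarization included, that
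$$
\gamma>0,\qquad \int_{-1}^{1}\left[\gamma\sqrt{1-\mu^2}-\pi|\mu-c|\right]_+d\mu\le2\pi b,\qquad
b=\frac{R^2+16(1+R)/15}{6(1+R)^2}, \eqno{(3)}
$$
where $[\cdot]_+$ is the positive part. Thus $\gamma$ is neither zero nor infinite, and the asymptotic index is exactly $m=1$. Section IV solves the case of $R=0$ and isotropic scattering. It gives a formula for $\gamma$, whose evaluation yields
$$
C_l\simeq{\rm const}\cdot l^{-3/2}\exp(-l/l_c),\qquad l_c=D/\gamma\Delta,\qquad\gamma\simeq1.59 . \eqno{(4)}
$$
Section V treats the waviness of the galaxy spectrum and the stretched exponentials.

These results concern the damping mechanism and are not a fit to the data. The real opacity before recombination lies below Eq.~(2), which adds Gaussian damping. Gravitational driving and lensing also change the observed spectrum. With baryons and polarization we obtain the bounds (3) but not the value of $\gamma$.

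\section{Decoupling of the baryon-photon fluid}

Let $\Theta(\mu)$ and $\Theta_P(\mu)$ be the temperature and polarization perturbations of a Fourier mode, where $\mu$ is the cosine of the angle between the photon direction and ${\bf k}$. Let $v$ be the baryon velocity, $P_2$ the Legendre polynomial, and $\langle\cdot\rangle=\frac12\int_{-1}^1\cdot\,d\mu$. The kinetic equations are \cite{dod}
$$
\begin{aligned}
\dot\Theta+ik\mu\Theta&=\kappa(\sigma-\Theta),&\sigma&=\langle\Theta\rangle+\mu v-\tfrac12P_2(\mu)\Pi,\\
\dot\Theta_P+ik\mu\Theta_P&=\kappa\left[\tfrac12(1-P_2)\Pi-\Theta_P\right],\quad&\Pi&=\langle(1-P_2)\Theta_P-P_2\Theta\rangle,\\
R\dot v&=\kappa(3\langle\mu\Theta\rangle-v).
\end{aligned}\eqno{(5)}
$$
For $X=(\Theta,\Theta_P,v)$ define the energy $E=\|X\|^2=\langle|\Theta|^2+|\Theta_P|^2\rangle+R|v|^2/3$. Then
$$
\dot X=-ik\sA X-\kappa\,\sC X,\qquad \sA X=(\mu\Theta,\mu\Theta_P,0), \eqno{(6)}
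$$
with self-adjoint $\sA$ and $\sC$, and $\|\sA\|=1$.

The kernel of $\sC$ has the orthonormal basis $e_0=(1,0,0)$, $e_1=3c\,(\mu,0,1)$. The vector $f=(-P_2,1-P_2,0)$ has eigenvalue $g=3/10$, and $(R\mu,0,-1)$ has eigenvalue $\Lambda=1+1/R$. On the orthogonal complement of these four vectors $\sC=1$.

Let $\sP$ project on the kernel, and write $p=\sP X$, $r=X-p$. With $\sA_0=\sP\sA\sP$, $\sB=(1-\sP)\sA\sP$ and $\sA_1=(1-\sP)\sA(1-\sP)$,
$$
\dot p=-ik\sA_0p-ik\sB^*r,\qquad \dot r=-ik\sB p-ik\sA_1r-\kappa\,\sC r . \eqno{(7)}
$$
The sound modes $e_\pm=(e_0\pm e_1)/\sqrt2$ satisfy $\sA_0e_\pm=\pm ce_\pm$. The vectors $\sB e_0$ and $\sB e_1$ are orthogonal, with squared norms $Rc^2$ and $4c^2/5$. Hence $\|\sB p\|^2\ge\beta\|p\|^2$, where $\beta=c^2\min(R,4/5)$. The first vector belongs to the eigenvalue $\Lambda$. The second has $1/7$ of its squared norm along $f$ and the rest in the eigenspace $\sC=1$. Therefore
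$$
(\sB e_\pm,\sC^{-1}\sB e_\pm)=\frac{c^2}{2}\left(\frac{R^2}{1+R}+\frac{16}{15}\right)=b , \eqno{(8)}
$$
which is the usual diffusion coefficient \cite{silk}.

Let $\kappa>0$ be smooth and decrease from infinity. By a sound wave we mean a solution with $\|X\|\to1$ and $\|r\|\to0$ at the initial time. Equation (7) gives, for $y=\|r\|/\|p\|$,
$$
\dot y\le k(1+y^2)-g\kappa y .
$$
Fix a time $\eta_1$ at which $y_1=2k/g\kappa(\eta_1)<1$. At all earlier times the right side is negative at $y=y_1$, so $y$ cannot cross that level. Thus
$$
\|r\|\le\frac{2k}{g\kappa}\|p\|\qquad{\rm whenever}\quad 2k<g\kappa . \eqno{(9)}
$$
It follows that at all times $\dot E=-2\kappa(r,\sC r)\ge-8\Lambda g^{-2}\min(\kappa,k^2/\kappa)E$. This gives the lower bound in Eq.~(1).

For the upper bound we use a modified energy, as in the theory of hypocoercivity \cite{dms}. Put $J=\re(i\sB p,r)$, so that $|J|\le E/2$. By Eq.~(7) and Young's inequality,
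$$
\dot J\le-\beta k\|p\|^2+k\|r\|^2+(2k+\Lambda\kappa)\|p\|\|r\|
\le-\frac{\beta k}{2}\|p\|^2+M\frac{\max(k,\kappa)^2}{k}\|r\|^2 ,
$$
with $M=1+(2+\Lambda)^2/2\beta$. Take $\chi=(g/M)\min(k/\kappa,\kappa/k)$ and ${\cal E}=E+\chi J$. Then $E/2\le{\cal E}\le3E/2$. Since $\dot E\le-2g\kappa\|r\|^2$,
$$
\dot{\cal E}\le-g\kappa\|r\|^2-\frac{\beta g}{2M}\min(\kappa,k^2/\kappa)\|p\|^2+|\dot\chi|{\cal E}
\le\left[-a_1\min(\kappa,k^2/\kappa)+|\dot\chi|\right]{\cal E},
$$
where $a_1=\beta g/3M$. The weight $\chi<1$ rises and falls at most once, so $\int|\dot\chi|d\eta\le2$. Integration completes the proof of Eq.~(1).

\section{Exponential decay in the cosmic microwave background}

Now adopt Eq.~(2) and put $q=k\Delta$. Below, $K$ denotes positive constants independent of $q$. Equation (6) becomes
$$
\tau\,dX/d\tau=(iq\sA+\tau\sC)X . \eqno{(10)}
$$
We continue it to complex $\tau$, a device familiar from multistate Landau--Zener theory \cite{lz}. On a ray with $|\arg\tau|\le\pi/2$ we have $dE/d\ln|\tau|=2\re\tau\,(X,\sC X)\ge0$. The inward propagator $U(\tau,\lambda\tau)$, $\lambda\ge1$, is therefore a contraction.

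The trial function $X^0_\pm=\tau^{\pm iqc}[e_\pm-i(q/\tau)\sC^{-1}\sB e_\pm]$ has the residual ${\cal R}=(\tau\,d/d\tau-iq\sA-\tau\sC)X^0_\pm=O(1/\tau)$ at fixed $q$. Hence
$$
X_\pm(\tau)=X^0_\pm(\tau)+\int_1^\infty U(\tau,\lambda\tau){\cal R}(\lambda\tau)\frac{d\lambda}{\lambda}
$$
solves Eq.~(10), is analytic for $\re\tau>0$, and equals $\tau^{\pm iqc}e_\pm+O(1/\tau)$. These are the two travelling sound waves. Monotonicity along the rays gives
$$
\|X_\pm(\tau)\|\le|\tau^{\pm iqc}|\qquad(\re\tau\ge0), \eqno{(11)}
$$
with equality on the imaginary axis.

After decoupling $\Theta\simeq\tau^{iq\mu}T_\pm$, where by Eq.~(5)
$$
T_\pm(q,\mu)=\int_0^\infty e^{-\tau}\tau^{-iq\mu}\sigma_\pm(\tau,\mu)\,d\tau . \eqno{(12)}
$$
Reflection combined with complex conjugation gives $T_-(q,\mu)=\overline{T_+(q,-\mu)}$. For $\tau\le q$ the exponent in Eq.~(1) satisfies $S\ge q$. Since $|\sigma|\le K\|X\|$, splitting the integral at $\tau=q$ yields
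$$
|T_\pm|\le K\left(e^{-q}+e^{-a_1q/2}\right). \eqno{(13)}
$$

An adiabatic perturbation is a standing wave, $T=(e^{-ikr_s}T_++e^{ikr_s}T_-)/\sqrt2$, where $r_s$ is the sound horizon at $\eta_*$. On a flat sky $C_l$ is the integral of $|T|^2$ times the initial spectrum over $k_\parallel=k\mu$, at $k_\perp=l/D$. For an initial spectrum $\propto k^{-3}$ this gives $C_l=\bar C_l+\tilde C_l$ with
$$
l^2\bar C_l={\cal N}\int_{-1}^1|T_+|^2d\mu,\qquad
l^2\tilde C_l={\cal N}\re\int_{-1}^1e^{-2ikr_s}T_+(q,\mu)T_+(q,-\mu)\,d\mu , \eqno{(14)}
$$
where $q=L/\sqrt{1-\mu^2}$ and ${\cal N}$ is a constant. Here $\bar C_l$ is the smooth part and $\tilde C_l$ is the waviness, with $|\tilde C_l|\le\bar C_l$. Since $q\ge L$, Eq.~(13) proves that $\gamma>0$.

It remains to show that the decay cannot be faster than exponential. We bound $T_+$ from above in a half-plane, bound it from below at one interior point, and compare the two bounds.

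The source $\sigma$ is quadratic in $\mu$. So Eq.~(12) defines an analytic function $T_+(q,w)$ of $w=\mu+ix$ for $x\ge0$. Put $s=1+iq(c-w)$ and turn the contour to $\arg\tau=\theta=\arg s$. For $q\ge1$, Eq.~(11) and Stirling's formula give
$$
|T_+|\le K|w+i|^2\frac{\Gamma(\re s)\,e^{-\theta\im s}}{(\cos\theta)^{\re s}}
\le K_0\,q^{1/2}|w+i|^{5/2}|\Gamma(s)| . \eqno{(15)}
$$
Thus $h(w)=T_+/[K_0q^{1/2}(w+i)^{5/2}\Gamma(s)]$ is analytic in the upper half-plane, and $|h|\le1$.

For the interior point we need the wave only at early times. Let $q$ be large, $\tau\ge q^{5/3}$ and $\epsilon=q/\tau$. A prime denotes $d/dt$ with $t=-\ln\tau$, so that $\epsilon'=\epsilon$. By Eqs.~(7) and (9), the vector $r_1=r+i\epsilon\,\sC^{-1}\sB p$ satisfies $r_1'=-\tau\sC r_1+O(q\epsilon)\|p\|$. The ratio $y=\|r_1\|/\|p\|$ then obeys $y'\le-g\tau y/2+Kq\epsilon$, and the argument used for Eq.~(9) gives $y=O(\epsilon^2)$. Consequently
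$$
p'=-iq\sA_0p-q\epsilon\,\sB^*\sC^{-1}\sB p+O(q\epsilon^2)\|p\| .
$$
By Eq.~(8), the matrix $b-\sB^*\sC^{-1}\sB$ has zero diagonal in the basis $e_\pm$. It can therefore be written as $i[\sA_0,\mathsf N]$ with a constant $\mathsf N$. The substitution $p=(1+\epsilon\mathsf N)\hat p$ gives $\hat p'=[-iq\sA_0-bq\epsilon+O(\epsilon+q\epsilon^2)]\hat p$. The time integral of the error is $O(q^{-1/3})$. After the scalar damping is factored out, Gronwall's inequality yields
$$
p=\tau^{iqc}e^{-bq^2/\tau}\left[e_++O(q^{-1/3})\right],\qquad r=-i\epsilon\,\sC^{-1}\sB p+O(\epsilon^2)\|p\| . \eqno{(16)}
$$

The mode $e_+$ has baryon velocity $v_+=3c/\sqrt2$. Also $\Pi=(f,r)$ and $(f,\sC^{-1}\sB e_+)=-4v_+/9$. At the point $w_0=c+ix$ with $x=q^{3/4}$, Eq.~(16) therefore gives
$$
\sigma_+(\tau,w_0)=ixv_+\,\tau^{iqc}e^{-bq^2/\tau}\left(1+\frac{qx}{3\tau}\right)[1+o(1)],
$$
uniformly for $\tau\ge q^{5/3}$.

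At this point $s=1+qx$ is real. So $T_+/\Gamma(s)$ is the mean of $\tau^{-iqc}\sigma_+$ over the probability density $\tau^{s-1}e^{-\tau}/\Gamma(s)$. The range $\tau<q^{5/3}$ has probability at most $(eq^{5/3}/s)^s\le e^{-s}$, and there $|\sigma_+|\le Kx^2$. On the remaining range the integrand has a fixed phase up to $o(1)$. The mean of $1/\tau$ is $1/qx$, so by convexity the mean of $e^{-bq^2/\tau}$ is at least $e^{-bq/x}\gg x^2e^{-s}$. Hence
$$
\ln|h(w_0)|\ge-bq/x-K\ln q . \eqno{(17)}
$$

We now use the Poisson--Jensen inequality at a distant point, as is done for spectral sum rules \cite{ks}. Since $\ln|h|\le0$,
$$
\ln|h(w_0)|\le\frac1\pi\int_{-\infty}^\infty\frac{x\ln|h(\mu)|\,d\mu}{x^2+(\mu-c)^2}\le\frac{x}{\pi(x^2+4)}\int_{-1}^1\ln|h(\mu)|\,d\mu .
$$
Write $|T_+|^2=e^{-qI_q(\mu)}$ and recall that $|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$. Equations (15) and (17) become
$$
I_q(\mu)\ge\pi|\mu-c|-K\frac{\ln q}{q},\qquad
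\int_{-1}^1\left[I_q(\mu)-\pi|\mu-c|\right]d\mu\le2\pi b+K\frac{\ln q}{q^{1/4}} . \eqno{(18)}
$$
The coefficient $b$, which sets the Gaussian at early times, thus bounds the area under the final exponential rate.

Take $0<\gamma'<\gamma$. At fixed $\mu$ we have $dL/L=dq/q$. Using the definition of $\gamma$ for $L\ge1$ and Eq.~(13) for $L<1$, we find
$$
\int_1^\infty\frac{dq}{q}\int_{-1}^1\exp\left\{q\left[\gamma'\sqrt{1-\mu^2}-I_q(\mu)\right]\right\}d\mu<\infty .
$$
The inner integral is therefore at most 1 along a sequence $q\to\infty$. Since $[u]_+\le e^{qu}/q$, along that sequence $\int[\gamma'\sqrt{1-\mu^2}-I_q]_+d\mu\le1/q$. Adding Eq.~(18), and letting $q\to\infty$ and then $\gamma'\to\gamma$, proves Eq.~(3). For $R=0.6$ one has $2\pi b=0.845$, while the elementary integral in Eq.~(3) equals $0.858$ at $\gamma=1.9$. So $0<\gamma<1.9$.

Finally consider the waviness. Differentiating the propagator in $q$ introduces only logarithms of $\tau$, so $T_\pm$ is smooth and its derivatives grow at most as powers of $q$. Together with Eq.~(13), this permits the stationary phase method in Eq.~(14). For a thin shell, $r_s/\Delta\to\infty$ at fixed $L$, the stationary point $\mu=0$ gives
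$$
l^2\tilde C_l={\cal N}\sqrt{\frac{\pi D}{lr_s}}\left\{\re\left[T_+(L,0)^2e^{-2ilr_s/D-i\pi/4}\right]+o(1)\right\} . \eqno{(19)}
$$
The period is the usual acoustic scale $\pi D/r_s$, whereas $\bar C_l$ does not depend on $r_s$. The ratio of the period to $l_c$ is $\pi\gamma\Delta/r_s$, and nothing in the dynamics makes it equal to one.

\section{Rates of the decay for the photon fluid}

For $R=0$ and isotropic, unpolarized scattering we have $X=\Theta$ and $\sC=1-\sP$. Here $\sP$ projects on $e_0=1$ and $e_1=\sqrt3\mu$, and $c=1/\sqrt3$. This is the relaxation model of Ref.~\cite{aw}, whose modes at constant opacity are known \cite{rom}. Equations (10)--(12), (14) and (15) hold with $\sigma=\sP\Theta$.

Take the Mellin transform of $e^{-\tau}\Theta$. Equation (10) shows that the two-component vector $m(s)=\int_0^\infty\tau^{s-1}e^{-\tau}\sP\Theta\,d\tau$ obeys
$$
m(s)=\sP(s+iq\sA)^{-1}\sP\,m(s+1),\qquad \re s>0 .
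$$
Let $Q_0(w)=\langle(w-\mu)^{-1}\rangle$ and $Q_1=wQ_0-1$ be the Legendre functions of the second kind. Direct inversion gives
$$
Z(w)=[\sP(w-\sA)^{-1}\sP]^{-1}=\begin{pmatrix}w&-c\\-c&w-\Sigma\end{pmatrix},\qquad
\Sigma=w-\frac{Q_0}{3Q_1},\qquad\det Z=\frac1{3Q_1}. \eqno{(20)}
$$
Put $x_n=n/q$ and $w_n=\mu+ix_n$. Iterating the recurrence from $s=1-iq\mu$, and using $X_\pm=\tau^{\pm iqc}e_\pm+O(1/\tau)$, we obtain the exact solution for every $q>0$:
$$
T_\pm=\lim_{N\to\infty}\frac{\Gamma\big(N+1+iq(\pm c-\mu)\big)}{(-iq)^N}\,(1,\sqrt3\mu)\,Z(w_1)^{-1}\cdots Z(w_N)^{-1}e_\pm . \eqno{(21)}
$$

The eigenvalues of $Z$ are
$$
\zeta_\pm=w-\Sigma/2\mp V,\qquad V=\sqrt{1/3+\Sigma^2/4}. \eqno{(22)}
$$
To find which of them dominates the product, write $d=-\im\Sigma$. For $w=\mu+ix$ with $\mu\ge0$ and $x>0$ we claim
$$
0<d\le\frac4{15x},\qquad d\le\frac\pi6,\qquad\re\Sigma\le\mu . \eqno{(23)}
$$
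The first bound follows from the Schur complement formula $\Sigma=(\sB e_1,(w-\sA_1)^{-1}\sB e_1)$, where $\|\sB e_1\|^2=4/15$. The function $\Sigma$ is bounded and continuous up to the real axis, with $\Sigma(\pm1)=\pm2/3$. By the maximum principle it suffices to check the second bound on the real axis, and the third on the boundary of the quadrant.

On $(-1,1)$ put $a=\operatorname{artanh}\mu$. Then $Q_0=a-i\pi/2$ and
$$
d=\frac{\pi}{6|Q_1|^2},\qquad \mu-\re\Sigma=\frac{\mu(a^2+\pi^2/4)-a}{3|Q_1|^2},\qquad |Q_1|^2=(1-\mu a)^2+\frac{\pi^2\mu^2}4 .
$$
Here $|Q_1|\ge1$. This is immediate for $|\mu|\ge2/\pi$, and for smaller $|\mu|$ it follows from $a/\mu<1.19<\pi^2/8$. The numerator of the second fraction is nonnegative for $\mu\ge0$, because $\tanh a\ge a/(1+a^2)$. For real $|w|>1$ we have $d=0$, and $Q_0/Q_1>0$ for $w>1$. On the imaginary axis $\re\Sigma=0$. This proves Eq.~(23).

Now $(\re V)^2\ge\re V^2\ge1/3-d^2/4>1/4$, so the two eigenvalues are analytic and never meet. Using $\im V=-d\re\Sigma/(4\re V)$ and Eq.~(23), we get
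$$
\begin{aligned}
\left(|\zeta_-|^2-|\zeta_+|^2\right)\re V&=(4\mu-2\re\Sigma)(\re V)^2-(x+d/2)\,d\re\Sigma\\
&\ge\mu\left(\tfrac23-d^2-xd\right)\ge\mu\left(\tfrac25-\tfrac{\pi^2}{36}\right).
\end{aligned}\eqno{(24)}
$$
Thus $\rho=\zeta_+/\zeta_-$ has $|\rho|<1$ for $\mu>0$, and $|\rho|=1$ for $\mu=0$.

The phase velocity $\Omega=w-\zeta_+$ satisfies $\Sigma=\Omega-c^2/\Omega$. So $\Omega$ is bounded away from zero and infinity, and $\im\Omega<0$ wherever $d>0$. In particular $|\zeta_+|\ge\im\zeta_+>x$, while $|\zeta_+|/x=1+O(x^{-2})$ at large $x$. The function
$$
I(\mu)=2\int_0^\infty\ln\frac{|\zeta_+(\mu+ix)|}{x}\,dx \eqno{(25)}
$$
is therefore continuous and strictly positive on $[0,1]$. By the Cauchy--Riemann equations $dI/d\mu=\pi-2\arg\zeta_+(\mu+i0)\ge-\pi$, and $I$ is analytic on $[0,1)$.

Factor $1/\zeta_+(w_n)$ out of each matrix in Eq.~(21). The modulus of the resulting scalar factor tends to $F=\prod_{n\ge1}x_n/|\zeta_+(w_n)|$. With $G(x)=\ln[|\zeta_+|^2/(1+x^2)]$, Euler's product for $\sinh$ and the trapezoidal rule give
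$$
F^2=\frac{\pi q}{\sinh\pi q}\exp\Big[-\sum_{n\ge1}G(x_n)\Big]=2\pi q\,|\zeta_+(\mu)|\,e^{-qI(\mu)}\,[1+O(1/q)], \eqno{(26)}
$$
uniformly for $0\le\mu\le\mu_1$, for any fixed $\mu_1<1$.

The eigenvectors $(c,\Omega)/\sqrt{2V\Omega}$ and $(\Omega,-c)/\sqrt{2V\Omega}$ of $Z$ form a complex orthogonal matrix $\mathsf O(w)$. The remaining matrix factor in Eq.~(21) is
$$
\mathsf O(w_1)\,(\mathsf D_1\mathsf R_1)\cdots(\mathsf D_N\mathsf R_N)\,\mathsf O(w_{N+1})^{-1},\qquad \mathsf D_n={\rm diag}(1,\rho(w_n)).
$$
Here $\mathsf R_n=\mathsf O(w_n)^{-1}\mathsf O(w_{n+1})=\exp(\delta_n\mathsf J)$ is a rotation through a complex angle $\delta_n$, and $\mathsf J$ is the antisymmetric generator. The columns of $\mathsf O(w_{N+1})$ tend to $e_\pm$.

On the closed half-strip $0\le\mu\le\mu_1$, $x\ge0$, the function $\Sigma$ is analytic, including at infinity. There $\delta_n=O(q^{-1}(1+x_n)^{-2})$ and $|1-\rho|=|2V/\zeta_-|\ge1/[K(1+x)]$. Following the standard method for difference equations \cite{bl}, define off-diagonal matrices $\mathsf Y_n$ by $[\mathsf D_n,\mathsf Y_n]=-\delta_n\mathsf D_n\mathsf J$. Then $\mathsf Y_n=O(q^{-1}(1+x_n)^{-1})$ and $\mathsf Y_{n+1}-\mathsf Y_n=O(q^{-2}(1+x_n)^{-2})$, so that
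$$
(1+\mathsf Y_n)^{-1}\mathsf D_n\mathsf R_n(1+\mathsf Y_{n+1})=\mathsf D_n+O\big(q^{-2}(1+x_n)^{-2}\big).
$$
The errors sum to $O(1/q)$, and $\|\mathsf D_n\|=1$ by Eq.~(24). Hence $\prod\mathsf D_n\mathsf R_n=\prod\mathsf D_n+O(1/q)$, uniformly in $N$. With Eq.~(26) this gives
$$
|T_+|^2=\frac{\pi|\zeta_+|\,|1+3\mu\Omega|^2}{3|V\Omega|}\;q\,e^{-qI(\mu)}\,[1+O(1/q)],\qquad0\le\mu\le\mu_1 . \eqno{(27)}
$$
The prefactor is evaluated at $w=\mu+i0$, and it is nonzero because $\im\Omega<0$. If $\mu$ is also bounded away from zero, then $\prod\rho(w_n)$ is exponentially small and $|T_-/T_+|=O(1/q)$.

Near $\mu=1$ a rougher estimate suffices. Cauchy's inequality gives $|d\Sigma/dw|\le K\min(x^{-1},x^{-2})$, so $\sum|\delta_n|\le K\ln q$. The Schwarz--Pick inequality gives $|d\zeta_+/dw|\le|\zeta_+|/x$, so $\sum G(x_n)$ differs from $q\int G\,dx$ by $O(\ln q)$. Therefore $|T_\pm|^2\le q^Ke^{-qI(\mu)}$ on all of $[0,1]$ for large $q$. This bound also takes the place of Eq.~(13) in the derivation of Eq.~(19).

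Laplace's method now applies to Eq.~(14), with negative $\mu$ supplied by symmetry. It gives
$$
\gamma=\min_{0\le\mu<1}\frac{I(\mu)}{\sqrt{1-\mu^2}},\qquad
C_l={\rm const}\cdot l^{-1-1/(2j)}\,e^{-\gamma L}\,[1+o(1)], \eqno{(28)}
$$
where $2j$ is the highest order among the minima. The minimum is interior: the ratio diverges at $\mu=1$, and $dI/d\mu<0$ at $\mu=0$ because $\re\zeta_+(0)=-V(0)<0$. In particular $\gamma<I(0)$.

The value $I(0)$ is a classical constant. On the imaginary axis $|\zeta_+|^2=|\det Z|$, so
$$
I(0)=-\int_0^\infty\ln\left[3x^2(1-x\operatorname{arccot}x)\right]dx=\pi z_0=2.2319\ldots \eqno{(29)}
$$
Here $z_0=0.7104\ldots$ is Hopf's constant, the extrapolation length of the Milne problem. To see this, recall that the $H$-function of conservative isotropic scattering satisfies \cite{ch}
$$
\ln H(\xi)=-\frac\xi\pi\int_0^\infty\frac{\ln(1-x\operatorname{arccot}x)}{x^2+\xi^2}\,dx,\qquad H(\xi)=\sqrt3(\xi+z_0)+o(1)\quad(\xi\to\infty).
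$$
Subtracting $\ln(\sqrt3\xi)=(\xi/\pi)\int_0^\infty\ln(3x^2)\,dx/(x^2+\xi^2)$ and comparing the terms of order $1/\xi$ gives Eq.~(29).

The number $\gamma$ now follows by quadrature of an elementary function. At $\mu=0,\ 0.25,\ 0.5,\ 0.6,\ 0.8$ the values of $dI/d\mu$ are $-2.200,\ -1.738,\ -1.114,\ -0.805,\ -0.012$. They give $I(0.5)\simeq1.376$ and $I(0.6)\simeq1.280$, and a quadratic minimum ($j=1$) with $\gamma\simeq1.59$ near $\mu=0.54$. Equation (4) is Eq.~(28) with these numerically evaluated constants.

By Eqs.~(19), (27) and (29), the thin-shell waviness has amplitude proportional to $l^{-3/2}e^{-\pi z_0L}$ at large $L$. The contrast of the peaks therefore fades as
$$
\exp[-(\pi z_0-\gamma)L]\simeq\exp(-0.65L). \eqno{(30)}
$$

The visibility average of Ref.~\cite{hs} does not reproduce these rates. For Eq.~(2) it is $\int_0^\infty e^{-\tau-bq^2/\tau}\tau^{iq(c-\mu)}d\tau$, with $b=2/15$ for isotropic scattering. Its saddle point lies at $|k/\kappa|=b^{-1/2}\simeq2.7$, outside the tight-coupling regime. At $\mu=0$ it gives the rate $2\sqrt{4b-c^2}+2c\arcsin(c/2\sqrt b)=1.95$ in place of $2.23$.

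For orientation, the law $\tau\propto z^{14.25}$ \cite{jw} and the Planck parameters \cite{pl} give $\Delta\simeq14.6$~Mpc, $D\simeq13.9$~Gpc and $r_s\simeq144$~Mpc. The period is then about 300, while $l_c\simeq600$. Because of the factor $l^{-3/2}$, a straight line drawn on a semi-log plot of Eq.~(4) from $l=370$ to $l=2500$ has an apparent decay scale of about 330. This is only an estimate, since $L$ is not large in that range and the effects listed in the Introduction are absent. It shows how the two unrelated scales can appear equal, as they do in Ref.~\cite{b}.

\section{The galaxy-galaxy spectrum and the stretched exponentials}

Return to the full system (5) with the opacity (2). The waviness of the galaxy spectrum is seeded mainly by the baryon velocity left after decoupling \cite{hs}. By Eqs.~(10) and (11), $\tau^{-iq\sA}X_+$ has a limit $(T_+,T_P,v_\infty)$ as $\tau\to0$, and the limit is the same along all rays. Equality holds in Eq.~(11) at $\arg\tau=\pm\pi/2$. This gives two sum rules, exact for every $k$ and every $R>0$:
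$$
\left\langle\left(|T_+|^2+|T_P|^2\right)e^{\pm\pi q\mu}\right\rangle+\frac R3|v_\infty|^2=e^{\pm\pi qc}. \eqno{(31)}
$$
The lower sign bounds the baryon imprint by a pure exponential, $|v_\infty|\le\sqrt{3/R}\,e^{-\pi ck\Delta/2}$. The upper sign shows that the total surviving energy is at least $e^{-\pi(1-c)k\Delta}$.

Other opacity histories give stretched exponentials. For $\kappa=\eta_0^{\alpha-1}\eta^{-\alpha}$ with $\alpha>1$, the exponent in Eq.~(1) at late times is
$$
S=\frac{2\alpha}{\alpha^2-1}(k\eta_0)^{1-1/\alpha}. \eqno{(32)}
$$
Every stretching index between 0 and 1 thus occurs for a single wave in a linear system. The index $1/2$, taken in Ref.~\cite{b} as a sign of distributed chaos and surface tension, corresponds to $\alpha=2$. So this spectral form is not by itself evidence of chaos. We do not claim that Eq.~(32) explains the broadband galaxy spectrum, which is governed by dark matter.

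Distributed chaos can also be tested through its waviness. In Ref.~\cite{b} the spectrum is a superposition of exponentials $e^{-k/\lambda}$ with weight $\lambda^{-1/2}e^{-\lambda/4k_b}$. Suppose each component is modulated by $\cos(\nu k/\lambda+\phi)$, with common $\nu$, $\phi$ and relative amplitude. The modulation of the sum is determined by
$$
\int_0^\infty\lambda^{-1/2}e^{-\lambda/4k_b-(1-i\nu)k/\lambda}\,d\lambda=2\sqrt{\pi k_b}\,\exp\left[-\left(\sqrt{1+\omega^2}-i\omega\right)\sqrt{k/k_b}\right], \eqno{(33)}
$$
where $2\omega\sqrt{1+\omega^2}=\nu$. If the period of each component equals its decay scale, then $\nu=2\pi$, and the period of the sum in $k^{1/2}$ is $3.84\,k_b^{1/2}$. The period reported in Ref.~\cite{b} for the BOSS spectrum is $k_b^{1/2}$. That would require $\omega=2\pi$, and the contrast would then fall by the factor $\exp(\sqrt{1+4\pi^2}-1)\simeq210$ from one peak to the next. A persistent waviness with the reported period cannot come from such a superposition.

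\end{document}
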